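\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\davg}{\overline{d}}
\newcommand{\Dyes}{\mathcal{D}^+}
\newcommand{\Dno}{\mathcal{D}^-}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\defect}{\mathsf{defect}}
\DeclareMathOperator{\maj}{maj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

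\title{Erasures Are Harder Than Errors in the General Graph Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare two kinds of damage to a graph given by adjacency lists: errors, which insert or delete edges without notice, and erasures, which replace entries by a visible blank. For functions and for bounded-degree graphs, a tester that tolerates errors can be made to withstand erasures. Levi, Pallavoor, Raskhodnikova, and Varma (ITCS `21) asked how the two tasks are related in the general graph model.

We show that erasures can be exponentially harder. There is a property of sparse graphs that, given the number of edges, can be tested with $\poly(\log n)$ queries in the presence of a constant fraction of errors, but requires $n^{\Omega(1)}$ queries in the presence of an $\alpha$ fraction of erasures, for every constant $\alpha>0$. A similar gap separates standard from erasure-resilient testing for a property closed under edge deletion. The first gap is caused by edges that are erased at only one endpoint: for graphs of bounded average degree, we make every tolerant tester resilient to symmetric erasures at polynomial cost. In particular, asymmetric erasures can be exponentially harder than symmetric ones.
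\end{abstract}

\section{Introduction}

This work compares the cost of erasures with the cost of errors for algorithms that query a graph through its adjacency lists. An error is an edge that was inserted or deleted without leaving a mark. An erasure replaces an entry of a list by the symbol $\bot$, so an algorithm that reads the entry knows that something is missing. One expects erasures to be the milder kind of damage. For properties of functions this is a theorem~\cite{DRTV18}: fill in the blanks arbitrarily and run a \emph{tolerant} tester~\cite{PRR06}, that is, a tester that also accepts inputs close to the property.

Levi et al.~\cite{LPRV22} introduced erasures into the general graph model of Parnas and Ron~\cite{PR02}. They pointed out that the argument above breaks down, since arbitrarily filled lists need not describe a graph. For graphs of maximum degree $D$, they repaired it at the cost of a factor $O(D^2)$ by discarding every edge that is not listed at both ends. They singled out the relationship between erasure-resilient and tolerant testing of general graphs as an important open question. They also asked how much erasures cost for monotone properties, and which tasks become easier when every edge is erased either at both ends or at neither.

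We answer the first question with a separation in the unexpected direction. We construct a property that can be tested with polylogarithmically many queries even if an adversary modifies a fixed constant fraction of the edges. If the adversary instead erases an arbitrarily small constant fraction of the entries, then polynomially many queries are needed. We complement this with a general transformation of tolerant testers into testers that withstand symmetric erasures. Together, these results also give exponential separations for the other two questions.

\paragraph{Discussion of the separation.}
The erasures in our hard inputs destroy no information: every erased entry is determined by the list at the other end of its edge. Moreover, if the damaged edges were deleted outright, the task would become easy. The difficulty is that an algorithm standing at one end of an edge cannot cheaply learn whether the edge is visible from the other end. This differs from the linear lower bound for connectedness in~\cite{LPRV22}, where the fraction of erasures is as large as the distance to be detected.

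\subsection{The Model}

We use the model of~\cite{LPRV22}. Graphs are simple and undirected, with $n$ vertices, $m$ edges, and average degree $\davg=2m/n$. An algorithm knows $n$. It can ask for the degree of a vertex and for the $i$th entry of its adjacency list. The lists are in arbitrary order. A property is a set of graphs closed under isomorphism. We write $\dist(G,H)$ for the number of edge modifications needed to make $G$ isomorphic to $H$, and $\dist(G,\cP)$ for its minimum over $H\in\cP$. A graph is \emph{$\eps$-far} from $\cP$ if $\dist(G,\cP)\ge\eps m$, and \emph{$\eps$-close} otherwise.

\begin{definition}[Erasures]
An \emph{$\alpha$-erased graph} is obtained from the adjacency lists of a graph by replacing at most $2\alpha m$ entries with $\bot$. A \emph{completion} is any graph whose lists have the same lengths and agree with the remaining entries. The erasures are \emph{symmetric} if $u$ appears in the list of $v$ exactly when $v$ appears in the list of $u$.
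\end{definition}

\begin{definition}[Testers]
An \emph{$(\eps_1,\eps_2)$-tolerant tester} for $\cP$ accepts graphs that are $\eps_1$-close to $\cP$ and rejects graphs that are $\eps_2$-far from it. An \emph{$\alpha$-erasure-resilient $\eps$-tester} accepts an $\alpha$-erased graph if some completion is in $\cP$, and rejects it if all completions are $\eps$-far from $\cP$. When $\alpha=0$, it is called an \emph{$\eps$-tester}. All testers must be correct with probability at least $2/3$.
\end{definition}

A clique on $O(\sqrt n)$ vertices can hold most of the edges of a sparse graph and escape $o(\sqrt n)$ queries. We therefore give testers information about $m$, as~\cite{LPRV22} do for most of their connectedness testers. Standard and erasure-resilient testers get $m$ exactly. An $(\eps_1,\eps_2)$-tolerant tester gets only an estimate $\widetilde m$ with $|\widetilde m-m|\le\eps_1m$. All our bounds concern the number of queries, not the running time.

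\subsection{Our Results}

\subsubsection{Erasures vs.\ Errors}

Our main theorem is proved in Section~\ref{sec:separation}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\eps_0>0$ such that, for every $\eps_{\min}>0$, some property $\cP$ of graphs with average degree below $9$ satisfies the following.
\begin{enumerate}
\item For every $\eps\in[\eps_{\min},1)$, there is a $(c\eps,\eps)$-tolerant tester for $\cP$ that makes $\poly(\log n)$ queries.
\item For every $\alpha>0$, there is $\gamma>0$ such that every $\alpha$-erasure-resilient $\eps_0$-tester for $\cP$ makes at least $n^{\gamma}$ queries for infinitely many $n$.
\end{enumerate}
\end{theorem}

The tolerant tester works on all input graphs, and the property does not depend on $\alpha$. Hence no reduction from erasure-resilient to tolerant testing has polynomial overhead, however small the constant $\alpha$ is compared with the tolerance. In terms of the maximum degree $D$ of the hard inputs, our lower bound is $\sqrt D/\poly(\log n)$. Thus a polynomial factor in $D$, like the one paid in~\cite{LPRV22}, is unavoidable.

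For monotone properties of bounded-degree graphs, even a standard tester can be made erasure-resilient~\cite[Observation 4.1]{LPRV22}. That argument uses only closure under edge deletion. The next theorem shows that it has no counterpart for general graphs.

\begin{theorem}\label{thm:monotone}
There are a constant $\eps>0$ and a property closed under edge deletion that has an $(\eps/4)$-tester with $\poly(\log n)$ queries, but for which, for every $\alpha>0$, every $\alpha$-erasure-resilient $\eps$-tester makes $n^{\Omega(1)}$ queries for infinitely many $n$.
\end{theorem}

\subsubsection{Symmetric Erasures}

In Section~\ref{sec:symmetric}, we show that, for sparse graphs, symmetric erasures are at most polynomially harder than errors. No bound on the maximum degree is needed.

\begin{theorem}\label{thm:symmetric}
Let $\eps\in(0,1)$ and $0<\alpha<\eps/6$. If a property has a $(2\alpha,\eps-3\alpha)$-tolerant tester that makes $q$ queries on $n$-vertex graphs, then it has an $\alpha$-erasure-resilient $\eps$-tester for inputs with symmetric erasures that makes $\poly(q(1+\davg)/\alpha)$ queries.
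\end{theorem}

Apply this to the property from Theorem~\ref{thm:main} with $\eps_{\min}=\eps_0/2$, rejecting at once if $\davg\ge9$. We obtain the following.

\begin{corollary}
There is a property for which, for every sufficiently small constant $\alpha>0$, the task of $\alpha$-erasure-resilient $\eps_0$-testing takes $\poly(\log n)$ queries when erasures are symmetric, and $n^{\Omega(1)}$ queries, for infinitely many $n$, when they are arbitrary.
\end{corollary}

\subsection{Related Work}

The closest work is that of Levi et al.~\cite{LPRV22}, discussed above. For functions, Dixit et al.~\cite{DRTV18} defined erasure-resilient testing and reduced it to tolerant testing. Raskhodnikova et al.~\cite{RRV21} proved that it can be much easier than tolerant testing, which is the opposite of our separation. Kalemaj et al.~\cite{KRV21} and Kelman et al.~\cite{KLR24} studied adversaries that erase while the tester runs. Our erasures are all fixed in advance. Tolerant testers for specific properties of graphs given by adjacency lists appear in~\cite{MR09,Yos26,LM26}.

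Our proofs adapt several known ideas. Encoding strings by graphs that are far from isomorphic, and finding a vertex from its name, are themes of Goldreich and Wigderson~\cite{GW22}. Routing by repeated majority votes is in the spirit of Dwork et al.~\cite{DPPU88}, and we do it on a random Cayley graph~\cite{AR94}. Claim~\ref{clm:sampling} is a simple version of the sampling theorems for dense optimization problems~\cite{GGR98,AFKK03}. Weighting a sample according to the sets that contain it goes back to Karp, Luby, and Madras~\cite{KLM89}. The gap between exactly and approximately equal marginals, which underlies our construction, was studied in another setting by Bogdanov and Williamson~\cite{BW17}. In Section~\ref{sec:symmetric}, we mask counts by noise, as is done in differential privacy~\cite{DMNS06}.

\section{Separating Erasure-Resilient from Tolerant Testing}\label{sec:separation}

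This section proves Theorems~\ref{thm:main} and~\ref{thm:monotone}. We begin with the idea.

Our graphs describe items that sit on a $k$-dimensional grid and carry one bit each. Every axis-parallel line has a vertex of high degree, its hub, whose list leads to the items on the line. The question is whether the bit at position $x$ has the form $\varphi(a_1(x_1),\dots,a_k(x_k))$, for a fixed function $\varphi$ and unknown functions $a_i$. A tester can walk to the hub of almost any line. It cannot find a specified item in the long list of that hub, so it can only sample items.

We choose $\varphi$ so that the bits on each line are nearly balanced. A few erasures at each hub then make the sampled bits look like fair coins. On the other hand, $\varphi$ is close to a sum of functions that each ignore one coordinate. Consequently, the small biases of the lines, combined correctly, answer the question. This remains true when an item has lost up to half of its links to hubs, provided that the tester knows which ones. A deleted link is also missing at the item, so the tester does know. An entry erased at the hub leaves no trace at the item.

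Throughout, $p$ is a sufficiently large prime, and $M$ is a power of two that is sufficiently large in terms of $p$. We set
\[
k=p^3+p^2+p+1,\qquad \beta=p^{-1/3},\qquad N=M^k=2^{\ell},\qquad K=k\ell^4 .
\]
Note that $1/\ell\le\beta$. All constants hidden in $O(\cdot)$ and $\poly(\cdot)$ are absolute.

\subsection{The Property}

For $\varphi:\F_p^k\to\{\pm1\}$, let $\varphi_i(\xi)$ be the average of $\varphi$ over the $i$th coordinate, with the other coordinates fixed as in $\xi$.

\begin{lemma}\label{lem:phi}
There is a function $\varphi:\F_p^k\to\{\pm1\}$ with the following two features.
\begin{enumerate}
\item $|\varphi_i(\xi)|\le\beta$ for all $i$ and $\xi$.
\item For every $J\subseteq[k]$ with $|J|\ge k/2$, there are functions $g_{J,i}:\F_p^k\to[-k,k]$, $i\in J$, such that $g_{J,i}$ does not depend on $\xi_i$, and $|\varphi(\xi)-\sum_{i\in J}g_{J,i}(\xi)|\le\beta$ for all $\xi$.
\end{enumerate}
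\end{lemma}

\begin{proof}
Choose $f:\F_p^4\to\{\pm1\}$ whose average has absolute value at most $\beta$ on every affine line and at most $\beta/(2p)$ on every affine hyperplane. A random $f$ works: there are $\poly(p)$ conditions, and by the Hoeffding bound each fails with probability at most $2\exp(-p^{1/3}/8)$. The mean $\mu$ of $f$ then satisfies $|\mu|\le\beta/(2p)$. Let $v_1,\dots,v_k$ span the $k$ one-dimensional subspaces of $\F_p^4$, and put $\varphi(\xi)=f(\sum_i\xi_iv_i)$. Part 1 follows from the condition on lines.

For a three-dimensional subspace $\Pi$, let $f_\Pi(A)$ be the average of $f$ over $A+\Pi$. Every nontrivial character of $\F_p^4$ is constant on exactly one of the $k$ such subspaces. Hence
\[
f=\mu+\sum_{\Pi}(f_\Pi-\mu),\qquad\text{where } |f_\Pi-\mu|\le\beta/p .
\]
If $v_i\in\Pi$, then $f_\Pi(\sum_j\xi_jv_j)$ does not depend on $\xi_i$. Assign the term of $\Pi$ to some $i\in J$ with $v_i\in\Pi$, if there is one, and assign $\mu$ to any $i\in J$. Let $g_{J,i}$ be the sum of the terms assigned to $i$.

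Each $\Pi$ contains $p^2+p+1$ of the $v_i$, and two of these subspaces share $p+1$ of them. So any $p$ of the subspaces together contain at least $p(p^2+p+1)-\binom p2(p+1)>k/2$ of the $v_i$, including one with $i\in J$. Thus fewer than $p$ terms are unassigned, and their sum has absolute value at most $\beta$.
\end{proof}

From now on, a \emph{line} is an axis-parallel line of the grid $[M]^k$. There are $kN/M$ lines. The line through $x$ in direction $i$ is denoted by $L_i(x)$. An \emph{assignment} $a$ consists of functions $a_1,\dots,a_k:[M]\to\F_p$, and we write $a(x)=(a_1(x_1),\dots,a_k(x_k))$.

\begin{definition}[Instance; loss]
An \emph{item} $z$ has a position $x_z\in[M]^k$, a bit $b_z\in\{\pm1\}$, and a set $J_z\subseteq[k]$. It is \emph{linked} to the lines $L_i(x_z)$ with $i\in J_z$, and its weight is $\omega_z=\max\{0,2|J_z|/k-1\}$. An \emph{instance} $I$ is a multiset of items, and $\load(L)$ is the number of its items linked to $L$. The instance is \emph{legal} if $|I|=N$ and all loads are at most $2M$. Define
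\[
\loss(I)=\min_a\ \frac1N\sum_{z\in I}\omega_z\cdot\mathbf 1\big[b_z\ne\varphi(a(x_z))\big].
\]
\end{definition}

Adding or removing an item changes the loss by at most $1/N$. Adding or removing a link changes it by at most $2/(kN)$. Our property will require loss at least $1/4$, and we will need to repair instances that fall slightly short.

\begin{claim}\label{clm:repair}
Let $\eta\ge\beta$. If $I$ is legal and $\loss(I)\ge1/4-\eta$, then replacing $O(\eta N)$ items yields a legal instance with loss at least $1/4$.
\end{claim}

\begin{proof}
Choose $\theta$ between $\min\{8\eta,1\}$ and $\min\{9\eta,1\}$ such that $\theta M$ is an even integer. Remove $\theta N$ random items. At every position whose coordinate sum modulo $M$ lies in $[\theta M/2]$, insert two items with opposite bits and all $k$ links. This inserts $\theta N$ items, adds $\theta M$ to every load, and contributes exactly $\theta/2$ to the loss of every assignment. If $\theta=1$, we are done, so assume that $\theta\ge8\eta$.

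Apply the Hoeffding bound for sampling without replacement, and a union bound over all lines and all $p^{kM}$ assignments. With positive probability, every line retains at most $(1-\theta)2M+\theta M$ old links, and every assignment has loss at least $(1-\theta)(1/4-\eta)-\eta$ on the retained items. Then the new instance is legal, and its loss is at least $1/4+\theta/4-2\eta\ge1/4$.
\end{proof}

Next, we encode instances by graphs. We fix three objects for this purpose.
\begin{itemize}
\item Let $W=\F_2^\ell$ be the set of \emph{addresses}. Partition it into sets $W_L$, one for each line, of size $\lfloor M/k\rfloor$ or $\lceil M/k\rceil$.
\item Let $S\subseteq W\setminus\{0\}$ have size $K$ and satisfy $|\E_{s\in S}(-1)^{\langle w,s\rangle}|\le1/\ell$ for all $w\neq0$. A random set works, by the Hoeffding bound. By Parseval's identity, every $f:W\to[0,1]$ satisfies
\begin{equation}\label{eq:expander}
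\mathop{\mathrm{Var}}_{w\in W}\Big[\E_{s\in S}f(w+s)\Big]\le1/\ell^2 .
\end{equation}
\item A \emph{label} is an address or a pair consisting of a position and a bit. For each of the $3N$ labels $\lambda$, choose a $10$-regular graph $X_\lambda$ on $K$ vertices, so that no two have isomorphic subgraphs with $2K$ edges. This can be done greedily. There are at least $K^{5K}2^{-O(K)}$ candidates~\cite{BC78}, and each choice excludes at most $K!\,2^{5K}\binom{K^2}{3K}\le K^{4K}2^{O(K)}$ of them.
\end{itemize}

\begin{definition}[The graph $H(I)$]
The graph has a \emph{hub} $y_L$ for every line $L$, a \emph{record} with label $w$ for every address $w$, and a record with label $(x_z,b_z)$ for every item $z\in I$. A record with label $\lambda$ consists of a \emph{center}, a copy of $X_\lambda$ whose vertices are all adjacent to the center, and $K$ \emph{connectors}.

For an address $w\in W_L$, every connector is adjacent to its center and to $y_L$. In addition, the center of $w$ is adjacent to the centers of the addresses $w+s$, $s\in S$.

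For an item $z$ and each $i\in J_z$, a separate group of $K/k$ connectors is adjacent to its center and to the hub of $L_i(x_z)$. Its other connectors are isolated.
\end{definition}

If $I$ is legal, then $H(I)$ has $n=2N(2K+1)+kN/M$ vertices and between $14.5KN$ and $16.5KN$ edges. So its average degree is below $9$, and $K\le\log^5n$. Centers have degree between $K$ and $3K$. Hubs have degree between $KM/k-K$ and $3KM/k+K$.

\begin{definition}[The property]
Let $\cP_{p,M}$ consist of the graphs isomorphic to $H(I)$ for a legal instance $I$ with $\loss(I)\ge1/4$. Given a sufficiently large $p_0$, fix a sequence of pairs $(p,M)$ with $p\ge p_0$ in which every such prime occurs infinitely often and the values of $n$ strictly increase. Let $\cP$ be the union of the corresponding sets $\cP_{p,M}$.
\end{definition}

The number of vertices determines $(p,M)$, and inputs of all other sizes can be rejected. We therefore fix one pair.

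\subsection{Decoding a Damaged Graph}

We describe how to read an instance off an arbitrary $n$-vertex graph $G$. The random choices of the decoder are made when first needed and then stored. Once they are fixed, the decoder defines a single instance, and every operation below takes $\poly(K)$ queries.

\paragraph{Labels.}
Call a vertex \emph{small} if its degree is at most $11$. If $11<\deg(u)\le4K$, the \emph{core} of $u$ is the subgraph induced by the small vertices for which $u$ is the only neighbor that is not small. Other vertices have empty cores. Distinct vertices have disjoint cores. We say that $u$ \emph{has label $\lambda$} if its core has at most $6K$ edges and contains a copy of a subgraph of $X_\lambda$ with $4K$ edges. A vertex has at most one label, because two such copies share at least $2K$ edges.

\paragraph{Addresses.}
Let $u$ have label $w\in W$, and let $s\in S$. We write $u\cdot s=u'$ if $u'$ is the only neighbor of $u$ with label $w+s$, and $u$ is the only neighbor of $u'$ with label $w$. If there is no such $u'$, then $u\cdot s$ is undefined.

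The decoder starts with a \emph{setup} that samples $\poly(K)$ vertices. For every $s\in S$, it estimates, to within $0.01$, the fraction of vertices $u$ with address labels for which $u\cdot s$ is undefined. It calls $s$ \emph{usable} if the estimate is at most $0.03$, and chooses a basis $s_1,\dots,s_\ell$ of $W$ among the usable elements. From an independent sample, it takes a random vertex $u_0$ with an address label $w_0$. The setup \emph{fails} if either choice is impossible. Algorithm~\ref{alg:locate} then defines a vertex $\node(w)$ for an address $w$. In it, a majority is undefined if no vertex gets more than half of the votes.

\begin{algorithm}[ht]
\caption{Locating an Address}\label{alg:locate}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\Input{An address $w=w_0+\sum_je_js_j$, where $e_j\in\{0,1\}$; query access to $G$}
Set $T(s)\gets u_0\cdot s$ for all $s\in S$.\;
\For{each $j$ with $e_j=1$, in increasing order}{
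Set $T'(s)\gets T(s)\cdot s_j$ for all $s\in S$.\;
Set $T(s')\gets\maj_{s\in S}\big((T'(s)\cdot s')\cdot s\big)$ for all $s'\in S$.\;
}
Let $\node(w)=\maj_{s\in S}(T(s)\cdot s)$ if this vertex has label $w$, and leave it undefined otherwise.\;
\end{algorithm}

\paragraph{Hubs.}
Let $t(u,y)$ be the number of degree-$2$ vertices adjacent to both $u$ and $y$. To \emph{name} a vertex $y$, draw $\ell$ random entries of its list. Take the first that is a degree-$2$ vertex whose other neighbor has an address label, if there is one. The name of $y$ is the line $L$ such that $W_L$ contains this address.

For a line $L$, draw a random $w_L\in W_L$. Let $\hub(L)$ be the first vertex $y$, if any, such that
\[
t(\node(w_L),y)>K/2,\qquad 4K<\deg(y)\le4KM/k,\qquad\text{and } y \text{ is named } L.
\]
Because of the names, distinct lines get distinct hubs.

\paragraph{Items.}
The \emph{decoded instance} $I$ has an item $z$ for every vertex $u$ with a label of the form $(x,b)$. We set $x_z=x$, $b_z=b$, and
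\[
J_z=\{i:\ \hub(L_i(x))\text{ is defined and } t(u,\hub(L_i(x)))>K/(2k)\}.
\]
This instance need not be legal, but its loads are at most $8M$, by the degree bound on hubs.

\medskip
To measure how well $I$ explains $G$, we define a subgraph $G^\circ$ of $G$. Consider every vertex $u$ that represents an item or equals $\node(w)$ for some $w$, and let $\lambda$ be its label. Take a subgraph of the core of $u$ that embeds into $X_\lambda$ and has the largest total number of vertices and edges. Put it into $G^\circ$, with the edges joining its vertices to $u$. If $u=\node(w)$ and $w\in W_L$, add the existing edges from $u$ to the vertices $\node(w+s)$, and as many paths from $u$ to $\hub(L)$ through degree-$2$ vertices as possible, up to $K$. If $u$ represents $z$, similarly add up to $K/k$ such paths to $\hub(L_i(x_z))$ for each $i\in J_z$.

Centers, cores, hubs, and the middle vertices of these paths are pairwise disjoint. Hence $G^\circ$ is isomorphic to a subgraph of $H(I)$. Writing $e(\cdot)$ for the number of edges, define
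\[
\defect=\big(m-e(G^\circ)\big)+\big(e(H(I))-e(G^\circ)\big)+K\,\big||I|-N\big|+\frac Kk\sum_L\max\{0,\load(L)-2M\}.
\]

\begin{lemma}\label{lem:decode}
Let $\delta\ge\beta$ be at most a sufficiently small absolute constant.
\begin{enumerate}
\item If the setup succeeds and $\defect=O(\delta KN)$, then there is a legal instance $I'$ with $\dist(G,H(I'))=O(\delta KN)$ and $|\loss(I')-\loss(I)|=O(\delta)$.
\item There is an absolute constant $C_1$ such that the following holds. If $I_0$ is legal and $\dist(G,H(I_0))\le\delta KN$, then with probability at least $0.9$, the setup succeeds, $\defect\le C_1\delta KN$, and $|\loss(I)-\loss(I_0)|\le C_1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, remove the links that exceed load $2M$. Then remove items, or add items without links, until there are $N$ of them. This affects $O(\delta kN)$ links and $O(\delta N)$ items, so the loss changes by $O(\delta)$. After losing $O(\delta KN)$ edges, $G^\circ$ embeds into $H(I')$. It is then a common subgraph of the $n$-vertex graphs $G$ and $H(I')$ that misses $O(\delta KN)$ edges of each.

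For Part 2, identify the vertices of $G$ with those of $H=H(I_0)$ so that the two graphs differ in at most $\delta KN$ edges. Call the endpoints of these edges \emph{touched}. Let $\nu(w)$ be the center of address $w$ in $H$. We follow the four stages of the decoder.

\smallskip\noindent\textbf{Labels.}
Call a vertex of a label graph of $H$ \emph{quiet} if it and its ten neighbors in that graph are untouched, and the degree of its center in $G$ lies in $(11,4K]$. Moving the degree of a center out of this range takes at least $K-11$ modifications. So all but $O(\delta KN)$ vertices of the label graphs are quiet. A quiet vertex belongs to the core of its own center, as does every edge of $H$ between quiet vertices. Conversely, an edge between two small vertices of $G$ either has a touched endpoint or belongs to a label graph of $H$. Since core vertices have degree at most $11$, the cores of $G$ and the corresponding label graphs of $H$ differ in $O(\delta KN)$ edges in total.

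Call a vertex an \emph{impostor} if it has a label in $G$ that it does not have in $H$. Every impostor, and every center that loses its label, accounts for at least $K$ of these differences. So there are $O(\delta N)$ such vertices.

\smallskip\noindent\textbf{Addresses.}
Call a pair $(w,s)$ \emph{sound} if $\nu(w)$ and $\nu(w+s)$ keep their labels and $\nu(w)\cdot s=\nu(w+s)$. The pair $(w,s)$ is sound exactly when $(w+s,s)$ is. An unsound pair is due to a lost label, a deleted edge, or an edge to an impostor. Impostors have degree at most $4K$, so an $O(\delta)$ fraction of all pairs is unsound.

For a fixed $s$, the partial map $u\mapsto u\cdot s$ is injective, so it leads to an impostor for only $O(\delta N)$ vertices $u$. Hence the quantity estimated in the setup is within $O(\delta)$ of the fraction of $w$ for which $(w,s)$ is unsound. If the estimates are accurate, this fraction is at most $0.05$ for usable $s$, and at least $0.01$ for the other $s$. So all but an $O(\delta)$ fraction of $S$ is usable. The usable elements span $W$, because a hyperplane contains at most a $(1+1/\ell)/2$ fraction of $S$. We may take the samples large enough that the setup succeeds, with accurate estimates, except with probability $1/\ell$. Up to an event of probability $O(\delta)$, we have $u_0=\nu(w_0)$ for a uniformly random $w_0$.

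Let $\rho(x)$ be the fraction of $s$ for which $(x,s)$ is unsound. Consider Algorithm~\ref{alg:locate} on a uniformly random $w$. Its current address $x$ starts at $w_0$ and increases by $s_j$ in iteration $j$. We maintain the invariant that $T(s)=\nu(x+s)$ for at least $90\%$ of $s$. It holds initially if $\rho(w_0)\le0.1$. Consider a step from $x$ to $x'=x+s_j$, and suppose that
\begin{equation}\label{eq:step}
\Pr_{s\in S}[(x+s,s_j)\text{ is unsound}]\le0.1\qquad\text{and}\qquad\E_{s\in S}\rho(x'+s)\le0.01 .
\end{equation}
By the first condition, $T'(s)=\nu(x'+s)$ for at least $80\%$ of $s$. Such an $s$ votes for $\nu(x'+s')$ whenever both $(x'+s,s')$ and $(x'+s',s)$ are sound. By the second condition, this soundness requirement fails for at most $2\%$ of the pairs $(s,s')$. So for at least $90\%$ of $s'$, it fails for at most $20\%$ of $s$, and $\nu(x'+s')$ gets at least $60\%$ of the votes. The invariant is preserved. At the end, $\node(w)=\nu(w)$ provided that $\rho(w)\le0.1$.

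Since $w_0$ and $w-w_0$ are independent and uniform, each intermediate address is uniform. By~\eqref{eq:expander} and Chebyshev's inequality, \eqref{eq:step} fails at a given step with probability $O(1/\ell^2)$. By Markov's inequality, each of the two conditions at the endpoints fails with probability $O(\delta)$. Therefore, $\node(w)=\nu(w)$ except with probability $O(\delta+1/\ell)=O(\delta)$.

\smallskip\noindent\textbf{Hubs.}
An untouched vertex of degree $2$ is a connector with its original neighbors. So the functions $t$ of $G$ and of $H$ differ by $O(\delta KN)$ in total. Hence, for all but an $O(\delta)$ fraction of the addresses $w\in W_L$, taken over all lines $L$, the hub $y_L$ is the only vertex $y$ with $t(\nu(w),y)>K/2$.

In $H$, a constant fraction of the list of each hub consists of connectors of its addresses. Call an entry of a hub's list in $G$ or $H$ \emph{spoiled} if it is touched, or is a connector of an impostor or of a center that lost its label. There are $O(\delta KN)$ spoiled entries in total, which is $O(\delta KM/k)$ per hub on average. The first entry used for naming gives the right name unless it is spoiled. So for a random $L$, the hub $y_L$ has a wrong name, no name, or a degree out of range with probability $O(\delta)+2^{-\Omega(\ell)}$. Altogether, the expected fraction of lines for which $\hub(L)$ is not $y_L$ is $O(\delta)$.

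\smallskip\noindent\textbf{Items.}
By Markov's inequality, with probability at least $0.9$, the setup succeeds and all but an $O(\delta)$ fraction of the values $\node(w)$ and $\hub(L)$ are correct. Assume this. A line with an incorrect hub has at most $2M$ links in $I_0$ and at most $8M$ links in $I$. For the other lines, gaining or losing a link requires changing $t$ by at least $K/(2k)$. So $I$ is obtained from $I_0$ by adding or removing $O(\delta N)$ items and $O(\delta kN)$ links. This bounds $|\loss(I)-\loss(I_0)|$ and the last two terms of the defect. It also gives $e(H(I))\le e(H)+O(\delta KN)$.

Finally, consider the quiet vertices, the unmodified edges, and the untouched connectors that involve only correctly decoded centers, hubs, and links. They show that $e(G^\circ)\ge e(H)-O(\delta KN)$. Since $m\le e(H)+\delta KN$, the first two terms of the defect are bounded as well.
\end{proof}

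\subsection{A Tolerant Tester}

Our tester estimates the defect and the loss. The loss is a minimum over assignments with $kM$ values each, so we first restrict it to a small subgrid.

\begin{claim}\label{clm:sampling}
Let $B\ge1$, $\delta\in(0,1)$, and $\Psi:[M]^k\times\F_p^k\to[-B,B]$. Let $U_1,\dots,U_k$ each consist of $r=\poly(kB\log(Mp)/\delta)$ independent uniform samples from $[M]$. With probability at least $0.99$, the value $\min_a\E_x\Psi(x,a(x))$ changes by at most $\delta$ when the range of $x$ is changed from $[M]^k$ to $U_1\times\dots\times U_k$.
\end{claim}

\begin{proof}
Fix $i$. For a distribution $\pi$ on the coordinates of $(x,\xi)$ other than $x_i$ and $\xi_i$, let $h_\pi(x_i)=\min_{\xi_i}\E_\pi\Psi(x,\xi)$. By the Hoeffding bound and a union bound over the $Mp$ pairs $(x_i,\xi_i)$, every $h_\pi$ is pointwise within $\delta/(3k)$ of some $h_{\pi'}$, where $\pi'$ is uniform on a list of $r'=O((kB/\delta)^2\log(Mp))$ tuples. There are at most $(Mp)^{kr'}$ such lists. So with probability at least $1-1/(100k)$, the averages of $h_\pi$ over $U_i$ and over $[M]$ differ by at most $\delta/k$ for all $\pi$ simultaneously.

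Suppose that this holds for all $i$, and replace $[M]$ by $U_i$ one coordinate at a time. Once the other ranges and the functions $a_j$, $j\ne i$, are fixed, the minimum over $a_i$ is the average of some $h_\pi$. Thus each replacement changes the overall minimum by at most $\delta/k$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $\beta\le\delta<1$. Fix the random choices of the decoder, and suppose that its setup succeeds. Given $\widetilde m$ with $|\widetilde m-m|\le\delta KN$, one can estimate $\defect$ to within $2\delta KN$ and $\loss(I)$ to within $2\delta$, with probability at least $0.9$, using $\poly(K/\delta)$ queries.
\end{lemma}

\begin{proof}
Each of $e(G^\circ)$, $e(H(I))-8.5KN$, and $K|I|$ is a sum, over the $n=O(KN)$ vertices, of terms of size $O(K)$ that can be computed with $\poly(K)$ queries. These sums are estimated by sampling vertices.

Next, let $y=\hub(L)$ and draw a random entry of its list. Suppose that it is a degree-$2$ vertex whose other neighbor $u$ represents an item $z$ linked to $L$. We then say that we \emph{sample $z$ with multiplier} $\deg(y)/t(u,y)$. If the entry is of another kind, or $\hub(L)$ is undefined, we sample nothing. The multiplier is the inverse of the probability of sampling $z$, and it is at most $8M$. This gives unbiased estimates of sums over the items linked to $L$. In particular, we can estimate the loads of random lines to within a small multiple of $\delta M$, and hence the last term of the defect.

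We turn to the loss. For an item $z$ and $i\in J_z$, define
\[
h_{z,i}(\xi)=\frac{\omega_z}2\Big(\frac1{|J_z|}-b_z\,g_{J_z,i}(\xi)\Big),
\]
which is taken to be $0$ if $\omega_z=0$. By Lemma~\ref{lem:phi}, the sum $\sum_{i\in J_z}h_{z,i}(\xi)$ is within $\beta$ of $\omega_z\cdot\mathbf 1[b_z\ne\varphi(\xi)]$. Let
\[
\Psi(x,\xi)=\frac1M\sum_{i=1}^k\ \sum_{z\text{ linked to }L_i(x)}h_{z,i}(\xi).
\]
If $z$ is linked to $L_i(x)$, then $a(x)$ and $a(x_z)$ can differ only in coordinate $i$, which $h_{z,i}$ ignores. A random $x$ lies on a given line with probability $M/N$. Therefore, for every assignment $a$,
\[
\E_{x\in[M]^k}\Psi(x,a(x))=\frac1N\sum_{z\in I}\sum_{i\in J_z}h_{z,i}(a(x_z)).
\]
Hence $\min_a\E_x\Psi(x,a(x))$ is within $\beta|I|/N$ of $\loss(I)$ before the factor $1/2$ in $h_{z,i}$ is taken into account, and within $\beta N^{-1}\sum_z\omega_z/2$ after. We have $\sum_z\omega_z\le\sum_z|J_z|/k\le8N$. To absorb this constant, we apply the approximation with $\beta$ replaced by $\beta/4$. This is allowed because the proof of Lemma~\ref{lem:phi} works equally with the bound $\beta/(8p)$ on hyperplanes, and we take $\varphi$ to be chosen in this way. The error is then at most $\beta\le\delta$.

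Given $x$, sample once from each of the $k$ lines through $x$, and add up the resulting functions $h_{z,i}$, scaled by their multipliers and by $1/M$. We obtain a function of $\xi$ whose expectation is $\Psi(x,\cdot)$ and whose values are bounded by $B=8k^2$. This uses the fact that the decoder computes $J_z$ \emph{at the item}.

Draw $U_1,\dots,U_k$ as in Claim~\ref{clm:sampling}, with accuracy $\delta/2$. There are at most $p^{kr}$ assignments on these sets. By the Hoeffding bound and a union bound, $\poly(K/\delta)$ random points $x\in U_1\times\dots\times U_k$, with one sampled function each, estimate $\E_x\Psi(x,a(x))$ to within $\delta/2$ for all these assignments at once. We output the smallest estimate.
\end{proof}

\begin{algorithm}[ht]
\caption{Tolerant Tester for $\cP$}\label{alg:tester}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\Input{Parameter $\delta$; an estimate $\widetilde m$ with $|\widetilde m-m|\le\delta KN$; query access to $G$}
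Run the setup of the decoder, and \textbf{reject} if it fails.\;
Estimate $\defect$ and $\loss(I)$ as in Lemma~\ref{lem:estimate}.\;
\textbf{Accept} if the first estimate is at most $(C_1+2)\delta KN$ and the second is at least $1/4-(C_1+2)\delta$. Otherwise, \textbf{reject}.\;
\end{algorithm}

\begin{lemma}\label{lem:gap}
There is an absolute constant $C\ge3$ such that the following holds for $\beta\le\delta\le1/C$. Algorithm~\ref{alg:tester} makes $\poly(K/\delta)$ queries. With probability at least $2/3$, it accepts if $\dist(G,\cP)\le\delta KN$, and rejects if $\dist(G,\cP)\ge C\delta KN$.
\end{lemma}

\begin{proof}
If $\dist(G,\cP)\le\delta KN$, then Part 2 of Lemma~\ref{lem:decode} and Lemma~\ref{lem:estimate} show that the algorithm accepts with probability at least $0.8$.

Conversely, suppose that it accepts and its estimates are accurate. Then $\defect=O(\delta KN)$ and $\loss(I)\ge1/4-O(\delta)$. By Part 1 of Lemma~\ref{lem:decode}, $G$ is within distance $O(\delta KN)$ of $H(I')$ for a legal instance $I'$ with $\loss(I')\ge1/4-O(\delta)$. Replacing an item modifies $O(K)$ edges, so Claim~\ref{clm:repair} gives $\dist(G,\cP)=O(\delta KN)$. Take $C$ larger than the hidden constant.
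\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
Let $c=1/(20C)$, and choose $p_0$ so that $\beta\le\eps_{\min}/C$ for all $p\ge p_0$. Graphs in $\cP$ have between $14.5KN$ and $16.5KN$ edges. So if $\widetilde m\notin[13KN,18KN]$, the input is not $c\eps$-close to $\cP$, and we reject. Otherwise, $12KN\le m\le20KN$. Run Algorithm~\ref{alg:tester} with $\delta=\eps/C$. Since $c\eps m\le\delta KN$ and $C\delta KN\le\eps m$, Lemma~\ref{lem:gap} applies. The query complexity is $\poly(K/\delta)=\poly(\log n)$.
\end{proof}

\subsection{A Lower Bound for Erasure-Resilient Testing}

We use Yao's principle with two distributions, $\Dyes$ and $\Dno$. In both, the instance has one item at every position $x$, with all $k$ links and a bit $b_x$. It is legal, and its graph has $16.5KN$ edges.

Positions are matched to the item records by a uniformly random bijection. The list of each hub begins with the connectors of its addresses. These are followed by $M$ \emph{blocks} in uniformly random order, one for each position on the line. The block of $x$ holds the $K/k$ connectors that join its item to this hub. We call the bijection and the block orders the \emph{skeleton}. All other vertex names and list orders follow a fixed rule.

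Let $\mu$ be the mean of $\varphi$. Independently of the skeleton, the bits and some numbers $\mu_{x,i}\in[-\beta,\beta]$ are chosen as follows.
\begin{itemize}
\item In $\Dyes$, the bits are independent with mean $\mu$, and $\mu_{x,i}=\mu$.
\item In $\Dno$, we draw a uniformly random assignment $a$, and set $b_x=\varphi(a(x))$ and $\mu_{x,i}=\varphi_i(a(x))$.
\end{itemize}
In both distributions, the block of $x$ in the list of the hub of $L_i(x)$ is kept with probability
\begin{equation}\label{eq:keep}
\frac{1-\beta}{1+b_x\mu_{x,i}}\in[1-2\beta,1],
\end{equation}
and is erased entirely otherwise. These choices are independent. Nothing else is erased, so the connectors still list their hubs, and the original graph is the only completion.

\begin{claim}\label{clm:valid}
With probability $1-o(1)$ as $M\to\infty$, a graph from either distribution is $\beta$-erased, and a graph from $\Dyes$ has its completion in $\cP$. There is an absolute constant $\delta_0\in(0,1/C]$ such that every graph from $\Dno$ has its completion at distance more than $\delta_0KN$ from $\cP$.
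\end{claim}

\begin{proof}
The blocks contain $KN$ of the $33KN$ entries, and each is erased with probability at most $2\beta$. The Hoeffding bound gives the first statement. In $\Dyes$, a fixed assignment has loss below $1/4$ with probability $2^{-\Omega(N)}$, and there are only $p^{kM}$ assignments.

An instance $I^-$ from $\Dno$ has loss $0$. Suppose that $G=H(I^-)$ is within distance $\delta_0KN$ of $H(I_0)$ for a legal $I_0$ with $\loss(I_0)\ge1/4$. Apply Part 2 of Lemma~\ref{lem:decode} to $G$ twice, with $I^-$ and with $I_0$. With probability at least $0.8$, the decoded loss is within $C_1\delta_0$ of both $0$ and $\loss(I_0)$. This is impossible if $\delta_0<1/(8C_1)$.
\end{proof}

\begin{lemma}\label{lem:indist}
For every deterministic algorithm that makes $q\le\frac15\sqrt{M/k}$ queries, the distributions of its transcript under $\Dyes$ and $\Dno$ have total variation distance at most $0.08$.
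\end{lemma}

\begin{proof}
We let the algorithm use two stronger queries. A \emph{record query} names an item record and returns its position and bit. A \emph{block query} names a line and a block number. It returns $\bot$ if that block is erased, and otherwise returns the record, position, and bit of its item. Every degree or neighbor query is either answered by one of these, or has the same answer on all inputs. We may assume that the algorithm repeats no query and makes no record query for a record that it has already received.

Given the skeleton, each query has an underlying position $x$, even if the answer is $\bot$. Call a block query in direction $i$ \emph{fresh} if $x_i$ differs from the $i$th coordinates of all earlier underlying positions. Call a record query \emph{fresh} if this holds for all $i$.

Fix the skeleton and a transcript of fresh queries, and suppose that the next query is fresh too. First, let it be a block query in direction $i$. In $\Dno$, the transcript so far is independent of $a_i(x_i)$ and of the coin for this block. Conditioned also on all other values of $a$, the bit $b_x$ has mean $\mu_{x,i}$, and $\mu_{x,i}$ is fixed. In $\Dyes$, the bit is new and has mean $\mu_{x,i}$ as well. By~\eqref{eq:keep}, in both distributions and for each $b\in\{\pm1\}$,
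\[
\Pr[\text{the block is kept and }b_x=b]=\frac{1+b\mu_{x,i}}2\cdot\frac{1-\beta}{1+b\mu_{x,i}}=\frac{1-\beta}2 .
\]
Second, let it be a record query. Then in $\Dno$ the vector $a(x)$ is uniform and independent of the transcript, so the bit has mean $\mu$ in both distributions. By induction, every skeleton together with a transcript of fresh queries has the same probability under $\Dyes$ and $\Dno$. The total variation distance is therefore at most the probability, under $\Dyes$, that some query is not fresh.

To bound this probability, fix all bits and erasure coins of $\Dyes$, indexed by positions. Expose the skeleton as the queries are made. For an erased block, expose its position but not the record at that position. The position of a new block is uniform among at least $M-q$ positions of its line, of which at most $q$ make the query not fresh. The position of a new record is uniform among at least $N-q$ positions, of which at most $kqN/M$ make the query not fresh. By a union bound, the probability is at most $2kq^2/M\le0.08$.
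\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
Let $\eps_0=\delta_0/17$. Given $\alpha$, fix a prime $p\ge p_0$ with $\beta\le\alpha$. It occurs in our sequence with infinitely many $M$. By Claim~\ref{clm:valid}, an $\alpha$-erasure-resilient $\eps_0$-tester distinguishes $\Dyes$ from $\Dno$ with advantage at least $1/3-o(1)$. The number of edges is the same in both distributions. By Lemma~\ref{lem:indist}, the tester makes more than $\frac15\sqrt{M/k}$ queries. Since $n=O(KM^k)$, this exceeds $n^{1/(3k)}$ for large $M$.
\end{proof}

\subsection{A Property Closed under Edge Deletion}

To prove Theorem~\ref{thm:monotone}, we bound the number of edges, and make the bound slightly stricter for graphs that are far from $\cP$. The penalty is logarithmic in the distance, so the constant-factor gap of Lemma~\ref{lem:gap} suffices to estimate it.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
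Let $\delta_1=\delta_0/C^{100}$, and construct $\cP$ with $p_0$ so large that $\beta\le\delta_1$. Let $\psi(t)$ be $\frac1{100}\log_C(t/\delta_1)$ truncated to $[0,1]$, with $\psi(0)=0$. This function is $(1/\delta_1)$-Lipschitz. For a graph $G$ whose size occurs in our sequence, define
\[
h(G)=m-16.5KN+\frac{\delta_1KN}2\,\psi\Big(\frac{\dist(G,\cP)}{KN}\Big).
\]
Let $\cP'$ consist of the graphs with $h(G)\le0$ and all graphs of other sizes. One edge modification changes $h$ by at most $3/2$, and one deletion decreases it by at least $1/2$. So $\cP'$ is closed under edge deletion, and whenever $h(G)>0$,
\[
\tfrac23h(G)\le\dist(G,\cP')\le2h(G)+1 .
\]

Let $\eps=\delta_1/50$. Completions of graphs from $\Dno$ have $h=\delta_1KN/2$, so they are $\eps$-far from $\cP'$. Completions of graphs from $\Dyes$ have $h=0$ with probability $1-o(1)$. The lower bound follows from Lemma~\ref{lem:indist} as before.

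For the upper bound, run Algorithm~\ref{alg:tester} with $\delta=\delta_1C^j$ for $j=0,\dots,100$, each time reducing the error probability to $1/400$. Let $j^*$ be the first $j$ for which it accepts, or $101$ if there is none. If all runs are correct, then $j^*/100$ is within $1/100$ of the value of $\psi$. This gives an estimate of $h(G)$ to within $\delta_1KN/200$. Accept if the estimate is at most $\delta_1KN/200$. Graphs in $\cP'$ are then accepted. An accepted graph outside $\cP'$ has $m>16KN$ and $\dist(G,\cP')\le\delta_1KN/50+1<\eps m/4$.
\end{proof}

\section{Testing with Symmetric Erasures}\label{sec:symmetric}

This section proves Theorem~\ref{thm:symmetric}. With symmetric erasures, the nonerased entries describe a graph $G^*$, and we would like to run the tolerant tester on it. Two things are in the way. The neighbors of a vertex whose list is almost entirely erased are hard to find. Also, degrees in $G^*$ can be estimated, but not computed exactly. We handle the first problem by redirecting edges to new leaves, and the second by adding noise to the degrees. We then show that a single graph close to $G^*$ explains the answers that the tester receives.

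\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $\cT$ be the tolerant tester, with its error probability reduced to $1/10$. We permute the vertex names and every list at random. Increasing $q$ by a constant factor, we may then assume that $\cT$ performs at most $q$ operations of two kinds. It either draws a random unseen vertex, or reads the next entry of the list of a seen vertex, in a uniformly random order. It learns only the degree of the vertex obtained and which earlier vertex, if any, it equals.

Let $\tau=\alpha/(C'q)$ for a sufficiently large constant $C'$. If $n<q/\tau$, we read the whole input. Otherwise, we let $\cT$ draw from all vertices instead of the unseen ones, which changes each operation with probability at most $\tau$. Set
\[
\sigma=\tau^2\qquad\text{and}\qquad\kappa=\tau^5/(1+\davg).
\]

Let $\deg(v)$ be the length of the list of $v$, and let $d(v)$ be its degree in $G^*$. For a suitable $s=\poly(1/\kappa)$, we estimate $d(v)$ by an integer $\widehat d(v)$ as follows. If $\deg(v)\le s$, we read the list, so that $\widehat d(v)=d(v)$. Otherwise, we sample $s$ entries, which gives $|\widehat d(v)-d(v)|\le\tau^3\kappa\deg(v)/2$ with probability at least $1-\kappa$. The samples for different vertices are independent. Call $v$ \emph{blind} if $\deg(v)>s$ and $\widehat d(v)<\kappa\deg(v)$.

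Suppose that the estimate for $v$ is accurate. If $v$ is not blind, then $|\widehat d(v)-d(v)|\le\tau^3d(v)$, and either $\deg(v)\le s$ or $d(v)\ge\kappa\deg(v)/2$. If $v$ is blind, then $d(v)\le2\kappa\deg(v)$. So $R=\sum_{v\text{ blind}}d(v)$ has expectation at most $6\kappa m$. Except with probability $6\tau$,
\begin{equation}\label{eq:R}
R\le\frac{\tau^4m}{1+\davg}\le\tau^4n .
\end{equation}

\smallskip\noindent\textbf{The ideal run.}
For every $v$, draw $X_v$ uniformly from $\{0,\dots,\lfloor\sigma d(v)\rfloor\}$. In the ideal run of $\cT$, a blind vertex has degree $0$, and any other vertex $v$ has degree $d(v)-X_v$. The list of such a $v$ is read from a random ordering of its neighbors in $G^*$, except that each blind neighbor is replaced by a new vertex whose only neighbor is $v$. We call these new vertices \emph{leaves}.

We can simulate this run, computing the estimates only for the vertices that it reaches. We draw the degree of $v$ using $\widehat d(v)$ in place of $d(v)$. If $\tau^3d(v)<1$, the two are equal. Otherwise, the two uniform distributions have total variation distance $O(\tau^3/\sigma)=O(\tau)$. To find the next neighbor of $v$, we scan its list in random order until we meet a nonerased entry. When $\deg(v)>s$, we have $d(v)\ge\kappa s/2\ge2q$, so $O(1/(\kappa\tau))$ queries suffice except with probability $\tau$. The simulation thus makes $\poly(q(1+\davg)/\alpha)$ queries and is within total variation distance $O(q\tau)$ of the ideal run. Our tester performs it, giving $m$ to $\cT$ as the estimate of the number of edges, and returns the answer of $\cT$.

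\smallskip\noindent\textbf{A graph that explains the ideal run.}
Assume~\eqref{eq:R}. Consider the pairs $(v,u)$ such that $\{v,u\}$ is an edge of $G^*$, the vertex $u$ is blind, and $v$ is not. Map these pairs to the vertices by a uniformly random injection $w$, and let $Z$ be its image. Independently, put each vertex into a set $U$ with probability $\tau$. Construct $G'$ from $G^*$ in two steps.
\begin{enumerate}
\item Delete all edges at blind vertices and at vertices of $Z$. Then add the edge $\{v,w(v,u)\}$ for every pair $(v,u)$ with $v\notin Z$.
\item For every $v\notin Z\cup U$ that is not blind, delete edges from $v$ to $U$ so that its degree becomes $d(v)-X_v$, if this is possible.
\end{enumerate}
The graph $G'$ is independent of the coins of $\cT$ and of the random orderings. The expected number of edges at $Z$ is at most $R\davg$. So, except with probability $\tau$, we made at most $2R+R\davg/\tau+2\sigma m\le\alpha m/2$ modifications.

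Identify each leaf with the corresponding vertex $w(v,u)$. Order the lists of $G'$ by omitting the deleted entries from the orderings of the ideal run. These orders are uniformly random. The run of $\cT$ on $G'$ coincides with the ideal run unless one of the following happens:
\begin{enumerate}
\item[(a)] a seen leaf lies in $U$, or another seen vertex lies in $Z\cup U$;
\item[(b)] Step 2 is impossible for a seen vertex.
\end{enumerate}

Given the blind vertices, the ideal run is independent of $w$ and $U$. So (a) has probability $O(q\tau)$. For (b), note that $X_v$ is first used when $v$ is first seen. Hence $X_v+1\ge\tau\sigma d(v)$ for all seen $v$, except with probability $O(q\tau)$. Fix such an ideal run and a seen vertex $v$ that is neither blind nor a leaf. If $v\notin Z$, then Step 1 lowers its degree by at most the number $c_v$ of its $G^*$-neighbors in $Z$. By Markov's inequality and~\eqref{eq:R},
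\[
\Pr[c_v>X_v]\le\frac{d(v)R/n}{X_v+1}\le\tau .
\]
If $c_v\le X_v$, it is enough that $v$ has $X_v$ neighbors in $U$ after Step 1. This is trivial if $\sigma d(v)<1$. Otherwise, $v$ has at least $d(v)/2$ neighbors, each in $U$ independently with probability $\tau$. By Chebyshev's inequality, fewer than $\sigma d(v)$ of them are in $U$ with probability $O(1/(\tau d(v)))=O(\tau)$. So (b) also has probability $O(q\tau)$.

\smallskip\noindent\textbf{Correctness.}
By the choice of $C'$, except with probability $1/10$, our tester gives the same answer as $\cT$ on a graph $G'$ within $\alpha m/2$ modifications of $G^*$. Since erasures are symmetric, $G^*$ is obtained from any completion by deleting at most $\alpha m$ edges. So $G'$ is within $1.5\alpha m$ modifications of every completion. As $\alpha<1/6$, the number $m$ is a valid estimate of $e(G')$ for tolerance $2\alpha$. If some completion has the property, then $G'$ is $2\alpha$-close to it. If all completions are $\eps$-far, then $G'$ is $(\eps-3\alpha)$-far. Our tester is therefore correct with probability at least $4/5$.
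\end{proof}

\section{Conclusion and Open Questions}

In the general graph model, tolerance to errors does not imply resilience to erasures. For sparse graphs, the obstacle is exactly that an edge can be visible from one end only. Several questions remain.

\paragraph{The Size of the Gap.}
Our lower bound is $n^{\gamma}$, where $\gamma$ is polynomial in $\alpha$. Can the exponent be made independent of $\alpha$? A nearly linear lower bound might also separate the two tasks for testers that know nothing about the number of edges. In the other direction, our tolerant tester spends polylogarithmically many queries on reading labels and locating addresses. We do not know whether a constant number of queries can suffice in such a separation.

\paragraph{Closure under Vertex Deletion.}
Levi et al.~\cite{LPRV22} call a property monotone if it is closed under deleting both edges and vertices. The property in Theorem~\ref{thm:monotone} is closed under deleting edges, which is all that their transformation needs, but we do not obtain closure under deleting vertices. Does the separation hold under the stronger definition?

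\paragraph{Symmetric Erasures in Dense Graphs.}
The overhead in Theorem~\ref{thm:symmetric} depends on the average degree because of the lists that are almost entirely erased. Is this dependence necessary?

\end{document}
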